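\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\di}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf v}
\newcommand{\we}{\mathbf w}
\newcommand{\Je}{\tilde{\mathbf J}}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\R}{\mathbb R}
\newcommand{\Ps}{\mathbb P_\sigma}
\newcommand{\into}{\int_\Omega}
\newcommand{\md}{\partial_t^\bullet}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{A Direct Galerkin Proof of Existence for a Diffuse Interface\\ Model of Two-Phase Flow with Surfactants}
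\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abels, Garcke and Weber proved that a Navier--Stokes/Cahn--Hilliard system with different densities and a soluble surfactant has global weak solutions. Their construction combines a regularization with an implicit time discretization. We obtain the theorem from one sequence of ordinary differential equations and one passage to the limit. In our Galerkin scheme the ansatz space for the chemical potential is shifted by $\frac12\rho'(\varphi)|\ve|^2$, which makes the energy identity exact without any regularizing term. The same proof allows initial phase fields in $H^1$ and, for different densities, relaxes the growth of $W'$ from sublinear to subquadratic.
\end{abstract}

\section{Introduction and Main Result}

A surfactant dissolved in two immiscible fluids collects at the interface between them and lowers the surface tension there. It is carried by the flow, and it acts back on the flow through capillary and Marangoni forces. Sharp interface descriptions of this process, see e.g.\ \cite{BPS}, break down when droplets merge or split. Diffuse interface models remain meaningful through such events.

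Garcke, Lam and Stinner \cite{GLS} derived diffuse interface models for surfactants that dissipate energy, building on the model of Abels, Garcke and Gr\"un \cite{AGG} for fluids of different densities. For a variant of one of them, Abels, Garcke and Weber \cite{AGW} proved the existence of global weak solutions; see also the survey \cite{AGLW}. We know of no other proof of their theorem. Local strong solutions of the same model were recently constructed by Abels and Chen \cite{AC}, and weak solutions of a different surfactant model by Ouyang, Grasselli and Wu \cite{OGW}. Our purpose is to give a short proof of the theorem of \cite{AGW}.

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a bounded domain with $C^2$-boundary and let $\eps>0$. The unknowns are the velocity $\ve$, the pressure $p$, the order parameter $\varphi$, its chemical potential $\mu$, and the chemical potential $q$ of the surfactant. The model involves a double well potential $W$ and functions $d,f,g,h,G$ related by
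\begin{equation}\label{relations}
 d'(q)=qf'(q),\qquad d(q)=h(q)+qf(q),\qquad G'(q)=qg'(q).
\end{equation}
These enter only through the surfactant density $b$, the free energy density $e$ and a coupling term $k$:
\[
 b(\varphi,q)=\tfrac1\eps f(q)W(\varphi)+g(q),\qquad
 e(\varphi,q)=\tfrac1\eps d(q)W(\varphi)+G(q),\qquad
 k(\varphi,q)=\tfrac1\eps h(q)W'(\varphi).
\]
With $\md=\partial_t+\ve\cdot\nabla$ and $D\ve=\frac12(\nabla\ve+\nabla\ve^T)$, the equations in $\Omega\times(0,\infty)$ are
\begin{align}
 \partial_t(\rho\ve)+\di\big(\ve\otimes(\rho\ve+\Je)\big)-\tfrac12R\ve-\di(2\eta(\varphi)D\ve)+\nabla p&=(\mu-k(\varphi,q))\nabla\varphi,\label{ns}\\
 \di\ve&=0,\\
 \md b(\varphi,q)&=\di(m(\varphi,q)\nabla q),\\
 \md\varphi&=\di(\tilde m(\varphi)\nabla\mu),\label{ch}\\
 \mu&=-\eps\Delta\varphi+k(\varphi,q).\label{mu}
\end{align}
Here $\rho=\rho(\varphi)$ is the density, $\eta$ is the viscosity, $m$ and $\tilde m$ are mobilities, and
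\begin{equation}\label{JR}
 \Je=-\rho'(\varphi)\tilde m(\varphi)\nabla\mu,\qquad
 R=-\rho''(\varphi)\tilde m(\varphi)\nabla\varphi\cdot\nabla\mu .
\end{equation}
On $\partial\Omega$ we impose $\ve=0$ and $\partial_\nu\varphi=\partial_\nu\mu=\partial_\nu q=0$, where $\nu$ is the outer normal. The physical density is affine on $[-1,1]$. Since $\varphi$ may leave this interval, $\rho$ is extended to a bounded positive function on $\R$. The mass balance then reads $\md\rho+\di\Je=R$, and the term $\frac12R\ve$ in \eqref{ns} compensates for the source $R$, as in \cite{AB,Fri}. The total energy and the dissipation rate of $U=(\ve,\varphi,\mu,q)$ are
\begin{align*}
 E_{tot}(U)&=\into\Big(\tfrac12\rho(\varphi)|\ve|^2+\tfrac\eps2|\nabla\varphi|^2+e(\varphi,q)\Big)dx,\\
 \cD(U)&=\into\Big(2\eta(\varphi)|D\ve|^2+\tilde m(\varphi)|\nabla\mu|^2+m(\varphi,q)|\nabla q|^2\Big)dx .
\end{align*}

For the weak formulation we write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$ and, omitting the arguments of the coefficients, set
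\begin{align*}
 \cA(U;\bpsi)&=(2\eta D\ve,D\bpsi)-\big(\ve,((\rho\ve+\Je)\cdot\nabla)\bpsi\big)-\tfrac12(R\ve,\bpsi)-\big((\mu-k)\nabla\varphi,\bpsi\big),\\
 \cB(U;\zeta)&=(m\nabla q-b\ve,\nabla\zeta),\\
 \cC(U;\zeta)&=(\tilde m\nabla\mu,\nabla\zeta)+(\ve\cdot\nabla\varphi,\zeta).
\end{align*}
The function spaces are defined in Section~\ref{sec:prelim}.

\begin{definition}\label{def:weak}
A weak solution with initial data $(\ve_0,\varphi_0,q_0)$ is a quadruple $U=(\ve,\varphi,\mu,q)$ with
\begin{align*}
 \ve&\in L^\infty(0,\infty;L^2_\sigma)\cap L^2(0,\infty;H^1_0),&
 \varphi&\in L^\infty(0,\infty;H^1)\cap L^2_{loc}([0,\infty);H^2),\\
 \mu&\in L^2_{loc}([0,\infty);H^1),&
 q&\in L^\infty(0,\infty;L^2)\cap L^2_{loc}([0,\infty);H^1)
\end{align*}
and $R\ve\in L^1_{loc}([0,\infty);L^1)$, such that
\begin{align}
 \int_0^\infty\big[\cA(U;\bpsi)-(\rho(\varphi)\ve,\partial_t\bpsi)\big]dt&=(\rho(\varphi_0)\ve_0,\bpsi(0)),\label{w1}\\
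 \int_0^\infty\big[\cB(U;\zeta)-(b(\varphi,q),\partial_t\zeta)\big]dt&=(b(\varphi_0,q_0),\zeta(0)),\label{w2}\\
 \int_0^\infty\big[\cC(U;\zeta)-(\varphi,\partial_t\zeta)\big]dt&=(\varphi_0,\zeta(0)),\label{w3}\\
 \int_0^\infty\big[\eps(\nabla\varphi,\nabla\zeta)+(k(\varphi,q)-\mu,\zeta)\big]dt&=0\label{w4}
\end{align}
for all $\bpsi\in C^1_c([0,\infty);X)$ and $\zeta\in C^1_c([0,\infty);H^1)$, and such that
\begin{equation}\label{enineq}
 E_{tot}(U(t))+\int_\tau^t\cD(U)\,dt'\le E_{tot}(U(\tau))
\end{equation}
for almost all $\tau\ge0$, including $\tau=0$, and all $t\ge\tau$.
\end{definition}

\noindent{\bf Remark:} This is \cite[Definition 1.1]{AGW}, with larger classes of test functions and with three misprints of the arXiv version corrected. First, that version asks for $\varphi\in L^2(0,\infty;H^2)$ and $q\in L^2(0,\infty;H^1)$. Its proof gives these bounds locally in time, and they fail globally in general, because $\into\varphi\,dx$ and, for $f\equiv0$, $\into g(q)\,dx$ are conserved. Second, a factor $1/\eps$ is missing there in two terms of \eqref{w2}. Third, the weak form of the $R$-term is printed with the sign opposite to \eqref{JR}, although \eqref{JR} is the formula derived there.

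\begin{assumption}\label{ass}
There are positive constants $c_0,c_1,C$ for which the following holds.
\begin{enumerate}
\item The functions $\rho,\eta,\tilde m\colon\R\to[c_1,C]$ and $m\colon\R^2\to[c_1,C]$ are continuous. Moreover, $\rho\in C^2(\R)$, and $\rho'$, $\rho''$ are bounded.
\item The functions $d,f,g,h,G\in C^1(\R)$ satisfy \eqref{relations}, $0\le d\le C$, $|f|\le C$, $f'\ge0$ and $c_0\le g'\le C$.
\item $W\in C^1(\R)$ satisfies $W\ge0$ and $|W'(a)|\le C(1+|a|^2)$. If $\rho$ is not constant, then also $|W'(a)|\le C(1+|a|^s)$ for some $s\in(0,2)$.
\end{enumerate}
\end{assumption}

These conditions hold in the setting of \cite[Assumption 1.2]{AGW}. There $d'=qf'$ vanishes outside a bounded interval, so $d$ and $f$ are bounded. The quotient $g'(q)=G'(q)/q$ is at least $c_0$ by hypothesis, and it is bounded because $G\in C^2$, $G'(0)=0$ and $G'$ grows at most linearly. Condition iii) is imposed there with $s<1$. The regularity of the extension $\rho$ is that of \cite[(A3)]{AB}; it is used tacitly in \cite{AGW} to define and estimate $R$.

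The following result contains \cite[Theorem 1.3]{AGW}, where in addition $\varphi_0\in H^2$ and $\partial_\nu\varphi_0=0$.

\begin{theorem}[Existence of weak solutions]\label{main}
Let Assumption~\ref{ass} hold. For all $\ve_0\in L^2_\sigma$, $\varphi_0\in H^1$ and $q_0\in L^2$ there is a weak solution in the sense of Definition~\ref{def:weak}. The functions $\Ps(\rho(\varphi)\ve)$, $\varphi$ and $b(\varphi,q)$ are weakly continuous from $[0,\infty)$ to $L^2$.
\end{theorem}

\noindent{\bf Remark:} To derive the energy identity one tests \eqref{ch} with $\mu$ and, for the kinetic energy, with
\begin{equation}\label{kappa}
 \kappa=\tfrac12\rho'(\varphi)|\ve|^2 .
\end{equation}
The function $\kappa$ is not admissible in a Galerkin scheme. This obstacle is well known, and it is usually met by rewriting the momentum equation, cf.\ \cite{GK,BtE}. In \cite{AGW} the rewritten equation contains $\partial_t\rho(\varphi)$, and the terms $\delta\partial_t\varphi$ and $\delta\Delta^2\ve$ are added to the system in order to handle it and to return to \eqref{JR}. The regularized system is solved by time discretization and the Leray--Schauder principle, and a second limit $\delta\to0$ relies on maximal parabolic regularity. The Galerkin constructions for related models in \cite{AB,Fri} also pass through regularized systems.

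However, \eqref{ch} only has to be tested with the \emph{difference} $\mu-\kappa$. We therefore require $\mu-\kappa$, instead of $\mu$, to lie in the Galerkin space, and we leave all equations as they are. No error term arises, and $\kappa$ never has to be estimated.

The function $\mu-\kappa$ is the derivative of the energy with respect to $\varphi$ at fixed $\rho\ve$ and $b$. Using such a derivative as the discrete unknown is an idea from the numerical analysis of the Navier--Stokes--Korteweg system \cite{LGEHL,GMP}. A term of the type \eqref{kappa} also occurs in the chemical potential of the model in the appendix of \cite{ADG}. From \cite{AGW} we keep two ideas. Compactness of $q$ comes from the monotonicity of $b$, in the spirit of \cite{AL}, and $R$ is controlled by splitting $\varphi$ into two parts. Here the first needs no estimate of time translates, and the second is purely elliptic. The use of $\Ps(\rho\ve)$ for the compactness of $\ve$ follows \cite{Lions,ADG}.

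\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} We write $Q_T=\Omega\times(0,T)$, where $T<\infty$ is arbitrary, and $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$. Spaces of scalar and of vector valued functions are denoted alike. Constants $C$ may depend on the data, but not on time or on the Galerkin index $n$.

\medskip\noindent
\textbf{Function spaces:} Let $C^\infty_{0,\sigma}$ be the space of smooth divergence free fields with compact support in $\Omega$. Its closure in $L^2$ is $L^2_\sigma$, with orthogonal projection $\Ps$, and its closure in $C^1(\overline\Omega)$ is $X$. Since $C^1(\overline\Omega)$ is separable, there are finite dimensional spaces $X_1\subset X_2\subset\dots\subset C^\infty_{0,\sigma}$ whose union is dense in $X$, and hence in $L^2_\sigma$.

Besides the embeddings $H^1\subset L^6$ and $W^{1,6}\subset C(\overline\Omega)$ and the theorems of Rellich, Poincar\'e and Korn, we use two classical facts. The resolvent $S=(1-\Delta)^{-1}$ of the Neumann Laplacian satisfies
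\begin{equation}\label{ell}
 \|Su\|_{W^{2,p}}\le C\|u\|_p\qquad\text{for }u\in L^p,\ p\in\{2,6\},
\end{equation}
see \cite[Section 2.4.2]{Gri}. For $N\le3$ the Gagliardo--Nirenberg inequality \cite[Theorem 5.8]{AF} gives
\begin{equation}\label{GN}
 \|u\|_\infty\le C\|u\|_6^{1/2}\|u\|_{W^{1,6}}^{1/2}.
\end{equation}
Let $Y_n$ be the span of the first $n$ eigenfunctions of the Neumann Laplacian, and let $P_n$ be the $L^2$-orthogonal projection onto $Y_n$. Then $1\in Y_n$, $\Delta Y_n\subset Y_n$, and $Y_n\subset W^{2,6}\subset C^1(\overline\Omega)$ by \eqref{ell}. The eigenfunctions also form an orthogonal basis of $H^1$. Hence $\|P_nu\|_{H^1}\le\|u\|_{H^1}$ and $P_nu\to u$ in $H^1$ for all $u\in H^1$.

\medskip\noindent
\textbf{The nonlinearities:} By \eqref{relations} and Assumption~\ref{ass}, the functions $b,e\in C^1(\R^2)$ and $k\in C(\R^2)$ satisfy
\begin{gather}
 \partial_qe=q\,\partial_qb,\qquad \partial_\varphi e=q\,\partial_\varphi b+k,\qquad \partial_qb\ge c_0,\label{gibbs}\\
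 |b|\le C(1+|\varphi|^3+|q|),\quad |k|\le C(1+|q|)|W'(\varphi)|,\quad
 \tfrac{c_0}2q^2-C\le e\le C(1+|\varphi|^3+q^2).\label{growth}
\end{gather}
Consequently the superposition operators $b\colon L^6\times L^2\to L^2$ and $e\colon L^3\times L^2\to L^1$ are continuous, over $\Omega$ as well as over $Q_T$. Likewise $E_{tot}$ is a continuous function of $(\ve,\varphi,q)\in L^2\times H^1\times L^2$.

All compactness in time will come from the following standard lemma, cf.\ \cite[Appendix C]{Lions} and \cite{Mou}.

\begin{lemma}\label{lem:comp}
Let $H$ be $L^2$ or $L^2_\sigma$, and let $u_n\in C([0,\infty);H)$ satisfy $\sup_{n,t}\|u_n(t)\|_2<\infty$. Suppose that for each $w$ in a dense subset of $H$ the functions $t\mapsto(u_n(t),w)$ are equicontinuous on bounded intervals. Then, along a subsequence,
\begin{enumerate}
\item $u_n(t)\rightharpoonup u(t)$ in $H$ for every $t\ge0$, and $u$ is weakly continuous;
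\item $\int_0^T(u_n,z_n)\,dt\to0$ whenever $z_n\rightharpoonup0$ in $L^2(0,T;H^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem and a diagonal argument, $(u_n(\cdot),w)$ converges locally uniformly along a subsequence for all $w$ in a countable dense set. The uniform bound extends this to all $w\in H$, which is i). Since $L^2$ is compactly embedded in $(H^1)'$, we have $u_n(t)\to u(t)$ in $(H^1)'$ for every $t$. By dominated convergence $u_n\to u$ in $L^2(0,T;(H^1)')$, and ii) follows.
\end{proof}

\section{Existence of Weak Solutions}\label{sec:main}

Choose $\ve_{0,n}\in X_n$ with $\ve_{0,n}\to\ve_0$ in $L^2$.

\begin{definition}[Galerkin solution]\label{def:gal}
We call $U=(\ve,\varphi,\mu,q)$ a Galerkin solution of order $n$ if $(\ve,\varphi,q)\in C^1([0,\infty);X_n\times Y_n\times Y_n)$ has the initial value $(\ve_{0,n},P_n\varphi_0,P_nq_0)$, if
\begin{equation}\label{g0}
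 \mu=-\eps\Delta\varphi+P_nk(\varphi,q)+(1-P_n)\kappa
\end{equation}
with $\kappa$ as in \eqref{kappa}, and if for all $t\ge0$, $\bpsi\in X_n$ and $\zeta\in Y_n$
\begin{align}
 (\partial_t(\rho(\varphi)\ve),\bpsi)+\cA(U;\bpsi)&=0,\label{g1}\\
 (\partial_tb(\varphi,q),\zeta)+\cB(U;\zeta)&=0,\label{g2}\\
 (\partial_t\varphi,\zeta)+\cC(U;\zeta)&=0.\label{g3}
\end{align}
\end{definition}

The last term of \eqref{g0} is the only departure from the usual Galerkin method. Formula \eqref{g0} says precisely that $\mu-\kappa\in Y_n$ and
\begin{equation}\label{g4}
 -\eps\Delta\varphi=P_n(\mu-k(\varphi,q)).
\end{equation}
In this section only \eqref{g4} is used.

\begin{theorem}[Existence of Galerkin solutions]\label{thm:gal}
For every $n$ there is a Galerkin solution $U_n=(\ve_n,\varphi_n,\mu_n,q_n)$. It satisfies
\begin{equation}\label{enid}
 \frac{d}{dt}E_{tot}(U_n)+\cD(U_n)=0
\end{equation}
and
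\begin{equation}\label{bound}
 \sup_{t\ge0}\big(\|\ve_n\|_2+\|\varphi_n\|_{H^1}+\|q_n\|_2\big)
 +\int_0^\infty\big(\|\nabla\ve_n\|_2^2+\|\nabla\mu_n\|_2^2+\|\nabla q_n\|_2^2\big)dt\le C.
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:gal}. Write $\rho_n=\rho(\varphi_n)$, $b_n=b(\varphi_n,q_n)$, $k_n=k(\varphi_n,q_n)$ and
\[
 \Lambda_n(t)=1+\|\nabla\ve_n(t)\|_2+\|\nabla\mu_n(t)\|_2+\|\nabla q_n(t)\|_2 .
\]
By \eqref{bound}, $\Lambda_n$ is bounded in $L^2(0,T)$. The remaining estimates hold at each fixed time.

\begin{lemma}\label{lem:est}
For all $t\ge0$,
\begin{equation}\label{est1}
 \|b_n\|_2\le C,\qquad \|k_n\|_2+\|\mu_n\|_{H^1}+\|\varphi_n\|_{H^2}+\|b_n\|_3\le C\Lambda_n.
\end{equation}
If $\rho$ is not constant, there is $\theta\in(0,1)$, depending only on $s$, such that
\begin{equation}\label{est2}
 \|\nabla\varphi_n\otimes\ve_n\|_2\le C\Lambda_n^\theta .
\end{equation}
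\end{lemma}

\begin{proof}
We drop the index $n$ from the functions. By \eqref{growth} and \eqref{bound}, $\|b\|_2\le C$ and
\[
 \|k\|_2\le C\big\|1+|q|\big\|_6\,\|1+\varphi^2\|_3\le C\Lambda.
\]
Equation \eqref{g4} gives $(\mu,1)=(k,1)$ and $\eps\|\Delta\varphi\|_2\le\|\mu-k\|_2$. Poincar\'e's inequality and \eqref{ell} then yield the bounds for $\mu$ and $\varphi$. Finally, $\|b\|_3\le C(1+\|\varphi\|_\infty\|\varphi\|_6^2+\|q\|_3)\le C\Lambda$.

For \eqref{est2} we may assume $1\le s<2$. Testing \eqref{g4} with $-\Delta\varphi\in Y_n$ gives $\eps\|\Delta\varphi\|_2^2=(\nabla\mu,\nabla\varphi)+(k,\Delta\varphi)$. From this, \eqref{bound} and \eqref{GN} we get
\[
 \|\varphi\|_{H^2}^2\le C\big(\Lambda+\|k\|_2^2\big),\qquad
 \|k\|_2\le C(1+\|q\|_2)(1+\|\varphi\|_\infty^s)\le C\big(1+\|\varphi\|_{H^2}^{s/2}\big).
\]
As $s<2$, Young's inequality gives $\|\varphi\|_{H^2}\le C\Lambda^{1/2}$, and then $\|k\|_2\le C\Lambda^{s/4}$. By \eqref{g4},
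\[
 \varphi=\varphi^{(1)}+\varphi^{(2)},\qquad
 \varphi^{(1)}=-\eps^{-1}SP_nk,\qquad \varphi^{(2)}=S(\varphi+\eps^{-1}P_n\mu).
\]
Since $P_n$ is a contraction on $L^2$ and on $H^1$, \eqref{ell} implies
\[
 \|\varphi^{(1)}\|_{H^2}\le C\Lambda^{s/4},\qquad
 \|\varphi^{(2)}\|_{H^2}=\|\varphi-\varphi^{(1)}\|_{H^2}\le C\Lambda^{1/2},\qquad
 \|\varphi^{(2)}\|_{W^{2,6}}\le C\Lambda .
\]
Thus $\|\nabla\varphi^{(2)}\|_\infty\le C\Lambda^{3/4}$ by \eqref{GN}. Moreover, $\|\ve\|_3\le\|\ve\|_2^{1/2}\|\ve\|_6^{1/2}\le C\Lambda^{1/2}$. Hence
\[
 \|\nabla\varphi\otimes\ve\|_2\le\|\nabla\varphi^{(1)}\|_6\|\ve\|_3+\|\nabla\varphi^{(2)}\|_\infty\|\ve\|_2
 \le C\big(\Lambda^{(s+2)/4}+\Lambda^{3/4}\big),
\]
and \eqref{est2} holds with $\theta=(s+2)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Subsequences are not relabelled, and they are chosen diagonally so that each convergence holds for all $T$. If $\rho$ is constant, then $R=0$ and we put $\theta=0$.

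\medskip\noindent\emph{Step 1: Weak limits.}
By \eqref{bound} and \eqref{est1} we may assume that
\[
 (\ve_n,\mu_n,q_n)\rightharpoonup(\ve,\mu,q)\ \text{ in }L^2(0,T;H^1),\qquad
 \varphi_n\rightharpoonup\varphi\ \text{ in }L^2(0,T;H^2).
\]
The limits inherit the bounds \eqref{bound} and so lie in the spaces of Definition~\ref{def:weak}. The Cauchy--Schwarz inequality, \eqref{bound} and Lemma~\ref{lem:est} give
\[
 |\cA(U_n;\bpsi)|\le C\Lambda_n^{1+\theta}\|\bpsi\|_{C^1(\overline\Omega)},\qquad
 |\cB(U_n;\zeta)|+|\cC(U_n;\zeta)|\le C\Lambda_n\|\zeta\|_{C^1(\overline\Omega)} .
\]
Here $\Lambda_n^{1+\theta}$ is bounded in $L^{2/(1+\theta)}(0,T)$, and $2/(1+\theta)>1$. Fix $\bpsi\in X_j$ and $\zeta\in Y_j$. For $n\ge j$, \eqref{g1}--\eqref{g3} show that $(\rho_n\ve_n,\bpsi)$, $(b_n,\zeta)$ and $(\varphi_n,\zeta)$ are equicontinuous on $[0,T]$, and the finitely many $n<j$ do not affect this. So Lemma~\ref{lem:comp} applies to $\Ps(\rho_n\ve_n)$, $b_n$ and $\varphi_n$. In particular, for \emph{every} $t\ge0$,
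\begin{equation}\label{everyt}
 \Ps(\rho_n\ve_n)(t)\rightharpoonup\bpi(t),\quad b_n(t)\rightharpoonup\beta(t)\quad\text{in }L^2,\qquad
 \varphi_n(t)\rightharpoonup\varphi(t)\quad\text{in }H^1,
\end{equation}
with weakly continuous functions $\bpi$, $\beta$ and $\varphi$.

\medskip\noindent\emph{Step 2: Strong convergence.}
By \eqref{everyt}, Rellich's theorem and dominated convergence, $\varphi_n\to\varphi$ in $L^2(Q_T)$. Interpolation with the bound in $L^2(0,T;H^2)$ gives convergence in $L^2(0,T;H^1)$. The bound in $L^\infty(0,T;H^1)$ then gives convergence in $L^6(0,T;H^1)\subset L^6(Q_T)$. It follows that $b(\varphi_n,q)\to b(\varphi,q)$ and $\rho_n\ve\to\rho(\varphi)\ve$ in $L^2(Q_T)$. Since $\partial_qb\ge c_0$ and $\rho\ge c_1$,
\begin{align*}
 c_0\|q_n-q\|_{L^2(Q_T)}^2&\le\int_0^T(b_n,q_n-q)\,dt-\int_0^T(b(\varphi_n,q),q_n-q)\,dt,\\
 c_1\|\ve_n-\ve\|_{L^2(Q_T)}^2&\le\int_0^T(\Ps(\rho_n\ve_n),\ve_n-\ve)\,dt-\int_0^T(\rho_n\ve,\ve_n-\ve)\,dt .
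\end{align*}
In each line the first integral tends to zero by Lemma~\ref{lem:comp}~ii). So does the second, which pairs a strongly convergent sequence with a weakly null one. Thus $(\ve_n,\varphi_n,q_n)\to(\ve,\varphi,q)$ in $L^2(0,T;L^2\times H^1\times L^2)$. Along a further subsequence the convergence holds almost everywhere in $Q_T$, and
\begin{equation}\label{aet}
 (\ve_n,\varphi_n,q_n)(\tau)\to(\ve,\varphi,q)(\tau)\quad\text{in }L^2\times H^1\times L^2\quad\text{for almost all }\tau .
\end{equation}
We also obtain $b_n\to b(\varphi,q)$ in $L^2(Q_T)$. The sequence $k_n$ is bounded in $L^2(Q_T)$ and converges almost everywhere, so $k_n\rightharpoonup k(\varphi,q)$ in $L^2(Q_T)$.

If $\rho$ is not constant, then moreover
\begin{equation}\label{product}
 \nabla\varphi_n\otimes\ve_n\to\nabla\varphi\otimes\ve\quad\text{in }L^2(Q_T).
\end{equation}
Indeed, both factors converge in $L^2(Q_T)$ and are bounded in $L^2(0,T;L^6)$, so they converge in $L^2(0,T;L^4)$. Their product therefore converges in $L^1(0,T;L^2)$. By \eqref{est2} it is bounded in $L^{2/\theta}(0,T;L^2)$, where $2/\theta>2$, and \eqref{product} follows by interpolation. In particular $R\ve\in L^1(Q_T)$.

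\medskip\noindent\emph{Step 3: The equations.}
Let $\bpsi=\chi(t)\we$ and $\zeta=\chi(t)y$ with $\chi\in C^1_c([0,\infty))$, $\we\in X_j$ and $y\in Y_j$. For $n\ge j$, integration of \eqref{g1}--\eqref{g4} in time shows that $U_n$ satisfies \eqref{w1}--\eqref{w4} with its own initial values. These converge to $(\ve_0,\varphi_0,q_0)$ in $L^2\times H^1\times L^2$, so the right-hand sides converge. On the left, each integrand is a sum of products of three factors:
\begin{enumerate}
\item a uniformly bounded factor that converges almost everywhere, formed from the test function, its derivatives and the coefficients $\rho,\rho',\rho'',\eta,m,\tilde m$;
\item a component of $1$, $\ve_n$, $\nabla\varphi_n$ or, in the $R$-term, $\nabla\varphi_n\otimes\ve_n$, which converges strongly in $L^2(Q_T)$;
\item a component of $\ve_n$, $\nabla\ve_n$, $\varphi_n$, $\nabla\varphi_n$, $\mu_n$, $\nabla\mu_n$, $\nabla q_n$, $b_n$ or $k_n$, which converges weakly in $L^2(Q_T)$.
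\end{enumerate}
The product of the first two factors converges strongly in $L^2(Q_T)$. Hence $U=(\ve,\varphi,\mu,q)$ satisfies \eqref{w1}--\eqref{w4} for these test functions.

A general test function with support in $[0,T)$ is a limit of sums of such functions in $C^1([0,T];X)$ or $C^1([0,T];H^1)$, respectively. To see this, approximate its time derivative uniformly by piecewise linear functions with values in some $X_j$ or $Y_j$ that vanish for $t\ge T$, and integrate from $T$. All terms of \eqref{w1}--\eqref{w4} are continuous under this approximation. For the transport terms in \eqref{w2} and \eqref{w3} we use that $b(\varphi,q)$ and $\nabla\varphi$ lie in $L^2(0,T;L^3)$ by \eqref{est1}, while $\ve\in L^2(0,T;L^6)$.

\medskip\noindent\emph{Step 4: The energy inequality.}
We first fix the values of $\ve$ and $q$ at all times. For every $t\ge0$ the equations
\[
 \Ps\big(\rho(\varphi(t))\ve(t)\big)=\bpi(t),\qquad b(\varphi(t),q(t))=\beta(t)
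\]
have unique solutions $\ve(t)\in L^2_\sigma$ and $q(t)\in L^2$. For the first this is the Lax--Milgram theorem, and for the second it follows from $\partial_qb\ge c_0$ and $b(\varphi(t),0)\in L^2$. By \eqref{everyt} these solutions agree with the previous values whenever \eqref{aet} holds, and with $(\ve_0,q_0)$ at $t=0$. We take them as our representatives. Then the asserted weak continuity holds, and \eqref{aet} is also true for $\tau=0$.

By \eqref{gibbs}, for all real $a,r,r'$,
\[
 e(a,r')-e(a,r)-r\big(b(a,r')-b(a,r)\big)=\int_r^{r'}(\sigma-r)\,\partial_qb(a,\sigma)\,d\sigma\ge0 .
\]
Together with $\frac12|\ve_n|^2\ge\ve_n\cdot\ve-\frac12|\ve|^2$, this gives at any fixed time $t$
\[
 E_{tot}(U_n)\ge(\Ps(\rho_n\ve_n),\ve)-\tfrac12(\rho_n\ve,\ve)+\tfrac\eps2\|\nabla\varphi_n\|_2^2
 +\into e(\varphi_n,q)\,dx+\big(b_n-b(\varphi_n,q),q\big).
\]
By \eqref{everyt}, $\varphi_n(t)$ converges in $L^3$ and is bounded in $L^6$. Hence $b(\varphi_n,q)$ is bounded in $L^2$ and converges in measure, so it has the same weak limit $\beta(t)$ as $b_n$. The last term therefore tends to zero. Applying \eqref{everyt} and the $L^3$-convergence to the other terms, we find
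\[
 \liminf_{n\to\infty}E_{tot}(U_n(t))\ge E_{tot}(U(t))\qquad\text{for every }t\ge0 .
\]
Next, $\sqrt{m(\varphi_n,q_n)}\,\nabla q_n\rightharpoonup\sqrt{m(\varphi,q)}\,\nabla q$ in $L^2(Q_T)$, and likewise for the other two terms of $\cD$. Thus $\liminf\int_\tau^t\cD(U_n)\,dt'\ge\int_\tau^t\cD(U)\,dt'$. Finally, $E_{tot}(U_n(\tau))\to E_{tot}(U(\tau))$ whenever \eqref{aet} holds. Integrating \eqref{enid} over $(\tau,t)$ and letting $n\to\infty$ proves \eqref{enineq}.
\end{proof}

\section{Existence for the Galerkin System}\label{sec:gal}

It remains to solve the finite dimensional problem and to verify its energy identity.

\begin{proof}[Proof of Theorem~\ref{thm:gal}]
We fix $n$ and drop it from the unknowns.

\medskip\noindent\emph{Step 1: Local existence.}
Formula \eqref{g0} defines $\mu\in C^1(\overline\Omega)$ as a continuous function of $(\ve,\varphi,q)\in X_n\times Y_n\times Y_n$. Equations \eqref{g1}--\eqref{g3} have the triangular form
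\begin{align*}
 (\partial_t\varphi,\zeta)&=-\cC(U;\zeta),\\
 (\partial_qb\;\partial_tq,\zeta)&=-\cB(U;\zeta)-(\partial_\varphi b\;\partial_t\varphi,\zeta),\\
 (\rho\,\partial_t\ve,\bpsi)&=-\cA(U;\bpsi)-(\rho'\,\partial_t\varphi\;\ve,\bpsi).
\end{align*}
Since $\partial_qb\ge c_0$ and $\rho\ge c_1$, the matrices on the left are positive definite. We thus have an ordinary differential equation for $(\ve,\varphi,q)$ whose right-hand side is continuous on all of $X_n\times Y_n\times Y_n$. By Peano's theorem and the continuation theorem \cite[Chapter II]{Har}, it has a $C^1$-solution on a maximal interval $[0,T_n)$, and $T_n=\infty$ if this solution is bounded.

\medskip\noindent\emph{Step 2: The energy identity.}
We take $\bpsi=\ve$ in \eqref{g1}. Put $\omega=\frac12|\ve|^2$, so that $\kappa=\rho'(\varphi)\omega$. The product rule, $\ve\in C^\infty_{0,\sigma}$ and \eqref{JR} give
\begin{align*}
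 (\partial_t(\rho\ve),\ve)&=\frac d{dt}\into\rho\omega\,dx+(\partial_t\varphi,\kappa),\\
 -\big(\ve,(\rho\ve\cdot\nabla)\ve\big)&=-(\rho\ve,\nabla\omega)=(\ve\cdot\nabla\varphi,\kappa),\\
 -\big(\ve,(\Je\cdot\nabla)\ve\big)-\tfrac12(R\ve,\ve)&=\big(\tilde m\nabla\mu,\,\rho'\nabla\omega+\omega\rho''\nabla\varphi\big)=(\tilde m\nabla\mu,\nabla\kappa).
\end{align*}
Therefore
\begin{equation}\label{kinetic}
 \frac d{dt}\into\rho\omega\,dx+\into2\eta|D\ve|^2dx+\big[(\partial_t\varphi,\kappa)+\cC(U;\kappa)\big]=(\mu-k,\ve\cdot\nabla\varphi).
\end{equation}
Now we use the shift. Because $\mu-\kappa\in Y_n$ is admissible in \eqref{g3}, we may replace $\kappa$ by $\mu$ in the bracket, which becomes
\[
 (\partial_t\varphi,\mu)+(\mu,\ve\cdot\nabla\varphi)+\into\tilde m|\nabla\mu|^2dx .
\]
Testing \eqref{g4} with $\partial_t\varphi\in Y_n$ gives $(\partial_t\varphi,\mu)=\frac d{dt}\frac\eps2\|\nabla\varphi\|_2^2+(k,\partial_t\varphi)$. So \eqref{kinetic} reads
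\begin{equation}\label{e1}
 \frac d{dt}\into\Big(\rho\omega+\tfrac\eps2|\nabla\varphi|^2\Big)dx+\into\big(2\eta|D\ve|^2+\tilde m|\nabla\mu|^2\big)dx=-(k,\md\varphi).
\end{equation}
Next we take $\zeta=q$ in \eqref{g2}. An integration by parts yields $(\md b,q)+\into m|\nabla q|^2dx=0$. By \eqref{gibbs} and the chain rule, $q\,\md b=\md e-k\,\md\varphi$. Since $\into\ve\cdot\nabla e\,dx=0$, we obtain
\begin{equation}\label{e2}
 \frac d{dt}\into e\,dx+\into m|\nabla q|^2dx=(k,\md\varphi).
\end{equation}
The sum of \eqref{e1} and \eqref{e2} is \eqref{enid}.

\medskip\noindent\emph{Step 3: Global existence.}
The initial energies are bounded uniformly in $n$, because the initial values converge in $L^2\times H^1\times L^2$. The choice $\zeta=1$ in \eqref{g3} shows that $(\varphi(t),1)=(\varphi_0,1)$. Hence \eqref{enid}, the lower bound for $e$ in \eqref{growth}, and the inequalities of Poincar\'e and Korn give \eqref{bound} on $[0,T_n)$, with a constant independent of $n$ and $T_n$. In particular the solution is bounded, and so $T_n=\infty$.
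\end{proof}

\end{document}
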